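\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Xm}{X^{\mathrm m}}
\newcommand{\Bm}{B^{\mathrm m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title{\normalsize\textbf{ON THE EXISTENCE OF GOOD MINIMAL MODELS FOR GENERALIZED K\"AHLER PAIRS WITH ARBITRARY ALBANESE MAP}}
\author{Claude}
\date{Autonomous unpublished manuscript}
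\maketitle

\begin{abstract}
We show that a compact K\"ahler generalized klt pair $(X,B+\bb)$ has a minimal model if its general Albanese fiber has a good minimal model. The Albanese map need not be projective, and $\bb$ is any transcendental nef class. When $K_X+B$ is a pseudo-effective $\Q$-divisor, the model is good up to a nef class from the Albanese torus, and we determine exactly when it is good.
\end{abstract}

\section{Introduction}

The purpose of this article is to prove the following theorem.

\begin{theorem}\label{main}
Let $(X,B+\bb)$ be a compact K\"ahler generalized klt pair with Albanese morphism $a:X\to A$, and let $F$ be a very general fiber of the Stein factorization of $a$. Suppose that $(F,B_F+\bb_F)$ has a good minimal model. Then $(X,B+\bb)$ has a minimal model $X'$, and if $X$ is strongly $\Q$-factorial, every MMP with scaling of a K\"ahler class terminates. The class $\alpha'=K_{X'}+B'+\bb_{X'}$ has the following properties.
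\begin{enumerate}[label=(\arabic*)]
\item $\alpha'+a^*\omega_A$ is semiample for every K\"ahler class $\omega_A$ on $A$.
\item If $K_X+B$ is $\Q$-Cartier and pseudo-effective, then $\alpha'-a^*\theta$ is semiample for some nef class $\theta$ on $A$. In particular, $\alpha'$ contains a smooth semipositive form.
\item In the situation of (2), $X'$ is a good minimal model if and only if the class $\beta_T$ defined below is semiample. This holds if $\chi(X,\mathcal O_X)\ne0$, or if $\bb$ is a nonnegative real combination of nef rational classes, for instance $\bb=0$.
\end{enumerate}
\end{theorem}

Here $\bb$ is given by an arbitrary nef real $(1,1)$-class on a resolution of $X$. A class is semiample if it is the pullback of a K\"ahler class, and a minimal model is good if its adjoint class is semiample. In the situation of (2), the pair $(X,B)$ has a good minimal model $(\Xm,\Bm)$, and $T=\Aut^0(\Xm,\Bm)$ is a compact torus. We obtain $\beta_T\in H^{1,1}(T,\R)$ by pulling back, under an orbit map, the trace of $\bb$ on an equivariant resolution of $\Xm$. It is a semipositive Hermitian form, and it is semiample exactly when its null space is the Lie algebra of a subtorus.

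The hypothesis on $F$ is necessary for (1). In (2), neither $\theta$ nor the pseudo-effectivity of $K_X+B$ can be dropped; see Remark~\ref{sharp}.

For projective varieties and $\bb=0$, results of this kind are due to Fujino \cite{Fujino}, Lai \cite{Lai}, Birkar--Chen \cite{BC} and Hu \cite{Hu18}. Das and Hacon \cite{DH} treated K\"ahler klt pairs of maximal Albanese dimension. Our starting point is Huang's extension of their result.

\begin{theorem}[{\cite[Theorem 1.1]{Huang}}]\label{huang}
Let $(X,B)$ be a compact K\"ahler klt pair whose Albanese morphism is projective and has connected fibers. If the pair induced on the general fiber has a good minimal model, so does $(X,B)$.
\end{theorem}

The case $\bb=0$ has since been settled completely. Hacon and Xie \cite{HX} established the K\"ahler MMP for generalized klt pairs with big boundary or big adjoint class. Using this and the abundance theorem of \cite{OA1}, Hacon--Wang and Hu--Liu proved the following; the latter authors also treat lc pairs.

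\begin{theorem}[{\cite[Corollary 1.2]{HW}, \cite[Theorem 1.1]{HL}}]\label{ordinary}
A compact K\"ahler klt pair $(X,B)$ with $K_X+B$ pseudo-effective has a minimal model on which the log canonical divisor is a semiample $\R$-line bundle. If $B$ is rational, it is a semiample $\Q$-line bundle.
\end{theorem}

Thus the new content of Theorem~\ref{main} is the case $\bb\neq0$. Without a bigness assumption, existence of minimal models and termination for such pairs are posed as open problems in \cite[Section 1]{HX} and \cite[Section 1]{HW}. For rational nef parts, minimal models of projective pairs are constructed in \cite{OA2}, and numerical semiampleness of nef adjoint classes, conjectured by Lazi\'c and Peternell \cite{LP}, is proved on K\"ahler manifolds in \cite{OA3}.

The first part of Theorem~\ref{main} comes from a statement over an arbitrary base. It is a transcendental analog of \cite[Theorem 2.12]{HXu}.

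\begin{theorem}\label{relative}
Let $(X,B+\bb)$ be a compact K\"ahler generalized klt pair and $f:X\to Y$ a fibration onto a normal compact K\"ahler variety. Suppose that the set of $y$ for which $(X_y,B_y+\bb_y)$ has a good minimal model is not contained in a countable union of proper analytic subsets. Then $(X,B+\bb)$ has a good minimal model over $Y$. More precisely, let $\omega_Y$ be a K\"ahler class of degree $>4\dim X$ on every rational curve of $Y$. Then $(X,B+\bb+f^*\omega_Y)$ has a good minimal model, and its map to $Y$ is a morphism.
\end{theorem}

\begin{corollary}\label{cor}
Let $(X,B+\bb)$ be a compact K\"ahler generalized klt pair with pseudo-effective adjoint class. The conclusions of Theorem~\ref{main} hold if $\dim F\le1$, if $K_F+B_F+\bb_F$ is big, or if $\bb_F\equiv0$.
\end{corollary}

The proofs of Theorems~\ref{huang} and \ref{ordinary} rely on pluricanonical sections. A transcendental class has no sections, so there is no relative canonical ring and no Iitaka fibration. Moreover, the canonical bundle formula of \cite{HP} applies only to projective morphisms. We instead glue the canonical fibrations of the fibers in the Douady space, and we use a Morse inequality to show that the adjoint class is big on the resulting base. We then descend to that base by Mori fiber spaces and an $L^2$ metric. For (2) and (3), we show that the null directions of $\bb$ generate a torus acting on the canonical model over $A$, and we take the quotient.

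We use the preprints \cite{HX} and \cite{HP} throughout. Theorem~\ref{ordinary} is used only to produce $(\Xm,\Bm)$ in (2) and (3), and in the last case of Corollary~\ref{cor}.

\section{Preliminaries}

A \emph{variety} is a normal irreducible compact K\"ahler space, and a \emph{manifold} is a smooth variety. A \emph{fibration} is a surjective morphism with connected fibers. Resolutions are projective, divisors have real coefficients, and classes lie in real Bott--Chern cohomology $H^{1,1}_{\rm BC}$. When the morphism is clear, a class or a divisor and its pullback are denoted by the same symbol. A class is nef if and only if its pullback under a surjective morphism is nef \cite[Lemma 2.38]{DHP}.

We write $\xi\succeq\xi'$ if $\xi-\xi'$ is pseudo-effective on a resolution. If $D$ is vertical over $Z$ and $\omega_Z$ is K\"ahler, then $D\preceq C\omega_Z$ for $C\gg0$, as one sees by blowing up the image of $D$. A set is \emph{negligible} if it lies in a countable union of proper closed analytic subsets.

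\subsection{Minimal Model Program for Generalized K\"ahler Pairs}

A generalized klt (\emph{gklt}) pair $(X,B+\bb)$ with \emph{adjoint class} $\alpha\in H^{1,1}_{\rm BC}(X)$ is given by a resolution $p:W\to X$, a nef class $\beta$ on $W$, and an snc divisor $B_W$ with coefficients $<1$, such that
\[
K_W+B_W+\beta=p^*\alpha,\qquad B=p_*B_W\ge0 .
\]
See \cite{DHY}. Then $X$ has rational singularities, and the general fiber of a fibration inherits a gklt pair. The pair is \emph{log smooth} if we can take $W=X$. Giving the exceptional divisors of a log resolution a rational coefficient close to $1$, we get a \emph{log smooth model}. Its adjoint class is $\alpha+E$, where $E\geq0$ has the whole exceptional divisor as its support.

A \emph{minimal model} is a bimeromorphic contraction $\phi:X\dashrightarrow X'$ to a strongly $\Q$-factorial gklt pair $(X',\phi_*B+\bb)$ with nef adjoint class $\alpha'$, such that $\alpha=\alpha'+E$ on a common resolution. Here $E\ge0$ is required to be exceptional over $X'$ and to contain every divisor contracted by $\phi$.

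\begin{theorem}[{\cite[Theorems 1.3, 1.5, 5.16, Lemma 2.39 and Section 4]{HX}}]\label{mmp}
Let $(X,B+\bb)$ be a gklt pair with adjoint class $\alpha$.
\begin{enumerate}[label=(\arabic*)]
\item If $\alpha$ is not nef, it is negative on a rational curve. Every $\alpha$-negative extremal ray of $\overline{\rm NA}(X)$ contains a rational curve $C$ with $-\alpha\cdot C\le2\dim X$.
\item If $X$ is strongly $\Q$-factorial, $\omega$ is K\"ahler and $\alpha+\omega$ is nef, we can run the $\alpha$-MMP with scaling of $\omega$. Its models are K\"ahler and strongly $\Q$-factorial. Each extremal contraction is projective with K\"ahler target, and the classes vanishing on its ray descend to the target.
\item If moreover $B+\bb_X$ is big, this MMP ends with a good minimal model or a Mori fiber space.
\end{enumerate}
\end{theorem}

Denote the models in (2) by $X_i$ and the scaling numbers by $1=\lambda_0\ge\lambda_1\ge\cdots$. On a common resolution,
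\begin{equation}\label{scal}
\alpha+t\omega=\alpha_i+t\omega_i+E_{i,t}\qquad(0\le t\le\lambda_i),
\end{equation}
where $E_{i,t}\ge0$ is exceptional over $X_i$. The class $\alpha_i+t\omega_i$ is nef for $\lambda_{i+1}\le t\le\lambda_i$. Applying (3) to $\bb+\epsilon\omega$, we see that $\lambda_i\to0$ if the MMP is infinite.

\begin{remark}\label{long}
Let $f:X\to Y$ be a morphism. We call a K\"ahler class $\eta$ on $Y$ \emph{long} if it has degree $>2\dim X$ on every rational curve. Volumes of curves are bounded below, so large multiples of any K\"ahler class are long. By Theorem~\ref{mmp}(1), a long class $\eta$ vanishes on every $(\alpha+\eta)$-negative extremal ray. Hence every step of an $(\alpha+\eta)$-MMP is $\alpha$-negative and takes place over $Y$.
\end{remark}

\begin{theorem}[{\cite[Theorem 2.3]{HP}}]\label{cbf}
Let $f:X\to Z$ be a projective fibration of varieties. If $f^*\gamma$ is the adjoint class of a gklt pair on $X$, then $\gamma$ is the adjoint class of a gklt pair on $Z$.
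\end{theorem}

\subsection{Positivity of Classes}

We need the following analytic results.

\begin{theorem}\label{analytic}
Let $W$ be a manifold of dimension $n$.
\begin{enumerate}[label=(\arabic*)]
\item \textup{\cite{Dem}} A K\"ahler current is cohomologous to a less singular K\"ahler current with analytic singularities. On a log resolution, the latter is the sum of an effective divisor and a current with bounded potentials whose class is nef and big.
\item \textup{\cite{Bou02}} If $\xi$ is big, then $\vol(\xi)$ is the supremum of $P^n$ over nef classes $P\preceq\xi$ on resolutions of $W$.
\item \textup{\cite{Pop}} If $P$ and $\kappa$ are nef and $P^n>nP^{n-1}\cdot\kappa$, then $P-\kappa$ is big.
\item \textup{\cite{BP,Cao}} Let $g:W\to S$ be a fibration which is smooth over a ball $U\subset S$. Let $\mathcal L$ be a line bundle on $g^{-1}(U)$ with a singular metric of semipositive curvature. Then the fiberwise Bergman kernel of $K_{W/S}+\mathcal L$ has psh local weights, unless it vanishes identically.
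\end{enumerate}
\end{theorem}

For a pseudo-effective class $\xi$ on a manifold, $N(\xi)$ denotes the negative part of its divisorial Zariski decomposition, and $\xi-N(\xi)$ is the positive part. We use the following standard properties; see \cite[Section 3]{Bou04} and \cite[Appendix A]{DHY}.
\begin{enumerate}[label=(N\arabic*)]
\item $N$ is homogeneous and subadditive, and its coefficients are lower semicontinuous. It vanishes on nef classes, and $N(E)\le E$ for $E\ge0$. If $0\le E\le N(\xi)$, then $\xi-E$ is pseudo-effective and $N(\xi-E)=N(\xi)-E$.
\item Let $p:W\to X$ be a bimeromorphic morphism from a manifold to a variety, and let $E\ge0$ be $p$-exceptional. If $p^*\xi+E$ is pseudo-effective, then so is $p^*\xi$, and $N(p^*\xi+E)=N(p^*\xi)+E$. The two classes have the same volume.
\item If $X$ is also smooth, then $N(p^*\xi)\ge p^*N(\xi)$, with equality if $\xi-N(\xi)$ is nef.
\item On a very general fiber $G$ of a fibration, $\xi|_G$ is pseudo-effective and $N(\xi|_G)\le N(\xi)|_G$.
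\end{enumerate}
For (N4), restrict to $G$ a sequence of currents with analytic singularities in $\xi+\omega/k$ that computes $N(\xi)$.

\begin{definition}
Let $g:W\to S$ be a fibration of manifolds. An effective vertical divisor $D$ is \emph{degenerate} if every prime divisor of $S$ is dominated by a prime divisor that is not a component of $D$.
\end{definition}

The next lemma is a K\"ahler version of \cite[Lemma 2.9]{Lai}.

\begin{lemma}\label{degenerate}
If $D$ is degenerate and $g^*\xi+D$ is pseudo-effective, then $D\le N(g^*\xi+D)$ and $\xi$ is pseudo-effective.
\end{lemma}

\begin{proof}
By (N1), we may subtract the common part of $D$ and $N(g^*\xi+D)$ and assume that they have no common component. Suppose that $D\ne0$. Put $n=\dim W$, $m=\dim S$ and $c=\dim g(D)$. Then $c\le n-2$. Fix K\"ahler classes $\omega$ and $\omega_S$, and let
\[
q(x,y)=x\cdot y\cdot\omega_S^c\cdot\omega^{n-c-2}.
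\]
Every component $D_1$ of $D$ is $q$-orthogonal to the classes from $S$. Also $(g^*\xi+D)|_{D_1}$ is pseudo-effective by \cite[Proposition 2.4]{Bou04}. Hence $q(D,D_1)\ge0$.

Suppose $c\le m-2$. Then $q(\omega_S,\omega_S)>0$, so $q$ is negative semidefinite on $\omega_S^\perp$ by the Hodge index theorem. As $q(D,D)\ge0$, the class of $D$ is in the kernel of $q$. This contradicts $q(D,\omega)>0$.

Suppose $c=m-1$, and let $\Gamma\subset g(D)$ be a prime divisor. Take the least $\lambda$ such that $D'=\lambda g^*\Gamma-D$ is effective over the general point of $\Gamma$. There $D'$ is nonzero, since $D$ is degenerate. The fibers are connected, so over the general point of $\Gamma$ some component $D_1$ of $D$ meets $D'$ without being contained in it. Then $q(D,D_1)=-q(D',D_1)<0$, a contradiction.

This proves the first assertion. By (N1), $g^*\xi$ is pseudo-effective. So is $g_*(g^*\xi\cdot\omega^{n-m})$, which is a positive multiple of $\xi$.
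\end{proof}

\begin{lemma}\label{descent}
Let $W_0\to Z$ be a fibration from a manifold. There are resolutions $W\to W_0$ and $S\to Z$, with an induced fibration $g:W\to S$, such that:
\begin{enumerate}[label=(\arabic*)]
\item every vertical prime divisor that is not exceptional over $W_0$ dominates a divisor of $S$;
\item every pseudo-effective class $\xi$ on $W_0$ that vanishes on the general fiber can be written on $W$ as $g^*\xi_S+D$ with $D$ degenerate.
\end{enumerate}
These properties persist on any higher resolution of $W$.
\end{lemma}

\begin{proof}
By Hironaka's flattening theorem, we can choose $S$ so that the normalized main component $W^\flat$ of $W_0\times_ZS$ is equidimensional over $S$. Let $W$ be any resolution of $W^\flat$. Then (1) holds.

Let $\Phi\in\xi$ be a closed positive current on $W$, and let $e$ be the relative dimension. If $e>0$, the positive measure $\Phi\wedge\omega_S^{\dim S}\wedge\omega^{e-1}$ has mass zero. By positivity, over the smooth locus of $g$ all coefficients of $\Phi$ involving a fiber direction vanish. Since $\Phi$ is closed and the fibers are connected, $\Phi$ is a pullback there. This also holds for $e=0$. So over the smooth locus $\Phi$ agrees with $g^*\Psi$, where $\Psi$ is a constant multiple of $g_*(\Phi\wedge\omega^e)$. By the support theorem, $\Phi-g^*\Psi$ is a vertical divisor $D$.

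We change $D$ by a pullback so that, over the general point of each prime divisor of $S$, it is effective and misses a component. Then $D$ is numerically trivial over $W^\flat$, and its image on $W^\flat$ is effective. Thus $D\ge0$ by the negativity lemma.
\end{proof}

\subsection{Good Minimal Models}

\begin{definition}
A pseudo-effective class on a variety is \emph{good} if its positive part on some resolution is semiample.
\end{definition}

By (N1) and (N3), if $0\le E\le N(\xi)$, then $\xi$ is good if and only if $\xi-E$ is good. By (N2), goodness of an adjoint class is therefore unchanged on passing to a log smooth model or along an MMP, and it follows from the existence of a good minimal model. A nef and good class is semiample, since the fibration on the resolution descends by the rigidity lemma.

\begin{lemma}\label{pullback}
The pullback of a good class under a fibration is good.
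\end{lemma}

\begin{proof}
We may assume that $g:W\to S$ is a fibration of manifolds of relative dimension $e$, and that $\xi=P+N$ with $P$ semiample and $N=N(\xi)$. Put $R=g^*N-N(g^*\xi)\ge0$. Then $N(g^*P+R)=0$. Choose a K\"ahler form $\omega$ with volume $1$ on the general fiber.

For $\epsilon>0$, the class $g^*P+R+\epsilon\omega$ contains a positive current $\Phi$ with no mass on proper analytic subsets. The same is then true of $g_*(\Phi\wedge\omega^e)$. Letting $\epsilon\to0$, we get $N(P+N')=0$, where $N'=g_*([R]\wedge\omega^e)$ is a divisor with $0\le N'\le N$. But $N(P+N')=N'$ by (N1). So $N'=0$, which means that $g(R)$ has codimension at least $2$. Lemma~\ref{degenerate} now gives $R=0$.
\end{proof}

The next two statements adapt a known argument for termination with scaling; compare \cite[Proposition 2.5]{Lai}, \cite[Lemma 3.14]{Hu25} and \cite[Section 4]{HL}.

\begin{lemma}\label{affine}
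Let $\alpha$ be a good adjoint class of a gklt pair, and let $\omega$ be K\"ahler. Then on some resolution, and for some $t_0>0$, the positive part of $\alpha+t\omega$ is nef and is an affine function of $t\in[0,t_0]$.
\end{lemma}

\begin{proof}
On a log smooth model $W$ we may write $\alpha=P+N$, where $N=N(\alpha)$ and $P$ is the pullback of a K\"ahler class under a fibration $W\to Z$. Now $\omega$ is nef and big. Choose $C$ such that $CP$ is long. By (N1), $N(\alpha+CP)=N((1+C)\alpha-CN)=N$. So for a small $s>0$, every component of $N$ occurs in $N(\alpha+CP+s\omega)$.

By Theorem~\ref{mmp}(3) and Remark~\ref{long}, the class $\alpha+CP+s\omega$ has a minimal model $W'$, which is a model over $Z$. On a common resolution, $\alpha+CP+s\omega=P'+E$. Here $P'$ is nef and comes from $W'$, and $E\geq0$ is exceptional over $W'$. By (N2), $E$ is the negative part, so the pullback of $N$ is exceptional over $W'$ too. For $0\le u\le1/(1+C)$ we have
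\[
\alpha+us\omega=\bigl[uP'+(1-u-uC)P\bigr]+\bigl[uE+(1-u)N\bigr].
\]
By (N2), the first bracket is the positive part.
\end{proof}

\begin{proposition}\label{fiberwise}
Let $(X,B+\bb)$ be a strongly $\Q$-factorial gklt pair, $f:X\to Y$ a fibration, and $\eta$ a long class on $Y$. Suppose that $\alpha|_{X_y}$ is good for all $y$ in a non-negligible set $\Sigma$. Then $\alpha+\eta$ is pseudo-effective. Moreover, any $(\alpha+\eta)$-MMP with scaling of a K\"ahler class reaches a model $X_i$ such that $\alpha_i|_{X_{i,y}}$ is semiample for all $y$ in a non-negligible subset of $\Sigma$.

In particular, a gklt pair has a good minimal model if and only if $\alpha$ is good. In that case, if $X$ is strongly $\Q$-factorial, every MMP with scaling of a K\"ahler class ends with a good minimal model.
\end{proposition}

\begin{proof}
There are only countably many models $X_i$. After removing a negligible set from $\Sigma$, we may assume that each $X_{i,y}$ is normal and that \eqref{scal} restricts to a relation of the same kind on the fibers over $y\in\Sigma$. Then $\alpha_i|_{X_{i,y}}$ is pseudo-effective, so the MMP cannot end with a Mori fiber space. Hence it ends with a nef class or $\lambda_i\to0$. In both cases $\alpha+\eta$ is pseudo-effective.

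Fix $y\in\Sigma$. By (N2), for $t\in[\lambda_{i+1},\lambda_i]$ the class $(\alpha_i+t\omega_i)|_{X_{i,y}}$ is the positive part of $(\alpha+t\omega)|_{X_y}$ on any common resolution. If the MMP ends at $X_i$, this applies to $t=0$. Otherwise, take $t_0$ from Lemma~\ref{affine} for $X_y$, and choose $i$ with $\lambda_{i+1}<\lambda_i\le t_0$. Two affine functions that agree on an interval also agree at $0$. So in both cases $\alpha_i|_{X_{i,y}}$ is the positive part of $\alpha|_{X_y}$, and it is semiample. By countability, one index $i$ works for a non-negligible set of $y$.

For the last assertions, take $Y$ to be a point. Note that by (N2), a minimal model of a log smooth model contracts all exceptional divisors and is a minimal model of the original pair.
\end{proof}

\subsection{Albanese Maps and Torus Actions}

A variety with rational singularities has an Albanese morphism, induced by that of any resolution (cf.\ \cite{DH}). For a pair $(G,\Delta)$, let $\Aut^0(G,\Delta)$ be the identity component of the group of automorphisms preserving $\Delta$. The projective case of the next lemma is well known (cf.\ \cite{Ambro}). Its second part uses the deformation argument of generic vanishing theory \cite{GL,EL}, as does \cite[Lemma 3.2]{Huang}.

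\begin{lemma}\label{aut}
Let $(G,\Delta)$ be a klt pair with rational boundary and $\kappa(K_G+\Delta)\ge0$. Then $\Aut^0(G,\Delta)$ is a compact torus, and its homomorphism to $\Alb(G)$ has finite kernel. If $K_G+\Delta\sim_\Q0$, this homomorphism is an isogeny.
\end{lemma}

\begin{proof}
By \cite{FujAut}, the image is a subtorus and the kernel is a linear algebraic group acting meromorphically. An infinite kernel would contain $\mathbb G_a$ or $\mathbb G_m$. This gives a nontrivial real flow, each of whose orbits converges to a fixed point. The flow preserves the finite measure
\[
\sup\Bigl\{|s|^{2/m}: s\in H^0(m(K_G+\Delta)),\ \int|s|^{2/m}\le1\Bigr\},
\]
whose density is positive almost everywhere for suitable $m$. This contradicts Poincar\'e recurrence.

Now suppose $m(K_G+\Delta)\sim0$, and put $e=\dim G$. Given a nonzero holomorphic $1$-form $\sigma$ from $\Alb(G)$, we must find a vector field $v$ preserving $\Delta$ with $\sigma(v)\ne0$. Take an $m$-th root $\Omega$ of the trivializing pluricanonical form, and let $\tilde G$ be an equivariant resolution of the cyclic cover on which $\Omega$ is defined. Since the pair is klt, $\Omega$ is a holomorphic $e$-form on $\tilde G$. It is an eigenvector for a character $\chi$ of the Galois group. Since $\Delta\ge0$, the measure $|\Omega|^2$ is locally bounded below on $G_{\rm reg}$.

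We claim that $\bar\sigma\wedge\Omega$ is not $\bar\partial$-exact. Otherwise, put $\Omega_0=\Omega$. The $\partial\bar\partial$-lemma gives inductively $\partial$-exact $(e,0)$-forms $\Omega_1,\Omega_2,\dots$ of character $\chi$ with $\bar\partial\Omega_{k+1}=-\bar\sigma\wedge\Omega_k$. By elliptic estimates, $\Omega(t)=\sum t^k\Omega_k$ converges for small $t$, and $(\bar\partial+t\bar\sigma)\Omega(t)=0$. So $\Omega(t)/\Omega$ is a holomorphic section on $G_{\rm reg}\setminus\operatorname{Supp}\Delta$ of the flat line bundle defined by $t\bar\sigma$. It is locally $L^2$ on $G_{\rm reg}$, so it extends to $G$. This is impossible, since that bundle is nontrivial for small $t\ne0$.

By Serre duality, there is a holomorphic $(e-1)$-form $u$ with $\int\bar\sigma\wedge\Omega\wedge\bar u\ne0$, and we may take $u$ of character $\chi$. Write $u=\iota_v\Omega$. Then $v$ is a vector field on $G_{\rm reg}\setminus\operatorname{Supp}\Delta$. It is $L^2$ for the measure $|\Omega|^2$, so it extends to $G$. Its flow preserves $\Omega^m$, and hence $\Delta$, because $\mathcal L_v\Omega=du=0$. Finally, $\sigma(v)\Omega=\sigma\wedge u\ne0$.
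\end{proof}

Let a compact torus $T$ act on a manifold $W$ with Albanese map $a:W\to A$, and suppose that $T\to A$ has finite kernel. We regard $\ft=\operatorname{Lie}T$ as a subspace of $\fa=\operatorname{Lie}A$, and we write $A/T$ for the quotient by the image of $T$. Real $(1,1)$-forms are viewed as Hermitian forms, and classes on $A$ as constant forms.

\begin{lemma}\label{pairing}
For every class $\xi$ on $W$ there is a sesquilinear form $b_\xi:\fa\times\ft\to\C$ such that
\[
\Phi(w,v)=b_\xi(a_*w,v)\qquad(w\in T_W,\ v\in\ft)
\]
for every $T$-invariant closed $(1,1)$-current $\Phi\in\xi$. Its restriction to $\ft$ is the pullback of $\xi$ under any orbit map, and so vanishes for $T$-invariant divisors. If $\xi$ is pseudo-effective, then:
\begin{enumerate}[label=(\arabic*)]
\item $b_\xi$ is semipositive on $\ft$, and $b_\xi(v,v)=0$ implies $b_\xi(\cdot,v)=0$;
\item $\xi\succeq a^*\theta$ for a nef class $\theta$ such that $\theta|_\ft$ and $b_\xi|_\ft$ have the same null space.
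\end{enumerate}
\end{lemma}

\begin{proof}
By Cartan's formula, $\iota_{\bar v}\Phi$ is a closed $(1,0)$-current. So it is a holomorphic $1$-form, and it comes from $A$. It depends only on $\xi$, since $\iota_{\bar v}\partial\bar\partial u=0$ for invariant $u$. An invariant divisor misses a general orbit, so its pullback to $T$ is zero.

If $\xi$ is pseudo-effective, averaging gives an invariant positive $\Phi$. The Cauchy--Schwarz inequality gives (1). If $b_\xi(v,v)>0$, it also gives $\Phi\ge a^*\theta_v$, where $\theta_v=|b_\xi(\cdot,v)|^2/b_\xi(v,v)$. For (2), average $\theta_v$ over a basis of a complement of the null space.
\end{proof}

\section{Proof of the Main Theorems}

We begin with a criterion for goodness. The use of Mori fiber spaces in Step 3 follows Filipazzi \cite{Fil}, and the comparison at the end of Step 4 follows Fujino--Mori \cite{FM}.

\begin{proposition}\label{criterion}
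Let $(X,B+\beta)$ be a log smooth gklt pair with pseudo-effective adjoint class $\alpha$, and let $X\to Z$ be a fibration of relative dimension $e$. Suppose that $\alpha|_G$ has zero positive part for the fibers $G$ over a non-negligible set. Let $\omega$ and $\omega_Z$ be K\"ahler classes on $X$ and $Z$, and suppose that for some $c>0$ one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\alpha\succeq c\,\omega_Z$;
\item $\vol(\alpha+t\omega)\ge ct^e$ for all small $t>0$.
\end{enumerate}
Then $\alpha$ is good.
\end{proposition}

\begin{proof}
We use induction on $n=\dim X$.

\emph{Step 1: a model with trivial fibers.} By Proposition~\ref{fiberwise}, finitely many steps of an MMP over $Z$ give a pair $(X',B'+\bb)$ whose adjoint class $\alpha'$ vanishes on a non-negligible set of fibers. On a resolution, it then vanishes on all general fibers. It suffices to show that $\alpha'$ is good, so we may assume $\dim Z>0$. Apply Lemma~\ref{descent} to a common resolution of $X$ and $X'$. We obtain a log resolution $W$ of the pair and a fibration $g:W\to S$ with
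\[
\alpha=\alpha'+E,\qquad \alpha'=K_W+B_W+\beta=g^*\gamma+D.
\]
Here $E\ge0$ is exceptional over $X'$, and $D$ is degenerate.

\emph{Step 2: $\gamma$ is big.} In case (a), $\alpha'\succeq c\,\omega_Z$ by (N2), and so $\gamma\succeq c\,\omega_Z$ by Lemma~\ref{degenerate}.

In case (b), choose a K\"ahler class $\omega'$ on $X'$ with $\omega'\succeq\omega$ on $W$. By (N2), $\vol(\alpha'+t\omega')\ge ct^e$. By Theorem~\ref{analytic}(2), there are nef classes $P_t\preceq\alpha'+t\omega'$ on resolutions of $W$ with $P_t^n\ge ct^e/2$. Since $D$ is vertical, $\alpha'\preceq\kappa$ for some K\"ahler class $\kappa$ on $S$. As $\dim S=n-e$, we get
\[
P_t^{n-1}\cdot\kappa\le(\kappa+t\omega')^{n-1}\cdot\kappa\le Ct^e,
\]
with $C$ independent of $t$. Fix $0<\delta<c/(2nC)$. By Theorem~\ref{analytic}(3), $P_t\succeq\delta\kappa$. Letting $t\to0$ gives $\alpha'\succeq\delta\kappa$, and $\gamma\succeq\delta\kappa$ by Lemma~\ref{degenerate}.

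In particular, after decreasing $c$, we have $\alpha'\succeq c\,\omega_Z$ in both cases. Fix a long class $\eta$ on $Z$. Write $K_W+B_W^0=K_{X'}$. As $\beta$ is nef, $B_W^0\le B_W$ by the negativity lemma. So $(X',0)$ is klt.

\emph{Step 3: the case where $K_{X'}+\eta$ is not pseudo-effective.} A $(K_{X'}+\eta)$-MMP with scaling ends with a Mori fiber space $X''\to R$ over $Z$. Let $U$ be a common log resolution. Increasing coefficients, we find a log smooth gklt pair $(U,B_U+\beta)$ such that $B_U$ contains every divisor that is horizontal over $Z$ and exceptional over $X''$. We can arrange that its adjoint class is
\[
\alpha_U=\alpha'+E_1+E_2,
\]
where $E_1\ge0$ is exceptional over $X'$, and $E_2\ge0$ is horizontal over $Z$ and exceptional over $X''$. On a general fiber $G$ over $Z$, we have $N(\alpha_U|_G)=(E_1+E_2)|_G$ by (N2). Thus $E_2\le N(\alpha_U)$ by (N4), and it suffices to show that $\alpha_U$ is good.

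Write $K_U=K_{X''}+J$ with $J$ exceptional over $X''$. Choose a long class $\omega_R$ on $R$ such that $\omega_R-K_{X''}$ is K\"ahler. Then
\[
B_U+\beta+\omega_R+J=\alpha_U+(\omega_R-K_{X''})
\]
is big. Each component of $J$ is vertical over $Z$ or lies in $B_U$, so $J\preceq C(B_U+\omega_R)$ for some $C$. Hence $B_U+\beta+\omega_R$ is big. By Theorem~\ref{mmp}(3), $\alpha_U+\omega_R$ has a good minimal model $U'$, which is a model over $R$. The fibration $U'\to R'$ defined by $\alpha_{U'}+2\omega_R$ is a morphism over $R$. So $\alpha_{U'}$ is the pullback of a class $\gamma'$ on $R'$.

Write $\alpha_U=\alpha_{U'}+E_3$ with $E_3\ge0$ on a common resolution, and let $G$ now be its very general fiber over $Z$. Since $\alpha_{U'}+\omega_R$ is nef, (N1) and (N2) give
\[
(E_1+E_2)|_G=N\bigl((\alpha_U+\omega_R)|_G\bigr)\le E_3|_G .
\]
So the pseudo-effective class $\alpha_{U'}|_G=(E_1+E_2-E_3)|_G$ is zero. Therefore $\gamma'$ vanishes on the general fibers over $Z$, the map $R'\to R$ is bimeromorphic, and $\dim R'<n$.

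We claim that $U'\to R'$ is projective. The variety $X''$ is obtained from the manifold $X$ by extremal steps, and $X''\to R$ is extremal. By Theorem~\ref{mmp}(2), the space $H^{1,1}$ of a common resolution of $X$, $X''$ and $U'$ is spanned by $K_{X''}$, exceptional divisors and classes from $R$. Push this down to the strongly $\Q$-factorial variety $U'$. We see that a K\"ahler class on $U'$ is the sum of a class from $R$ and a real combination of line bundles. Perturbing the coefficients gives a $\Q$-line bundle that is ample over $R$, which proves the claim.

By Theorem~\ref{cbf}, $\gamma'$ is a gklt adjoint class. Also $\gamma'\succeq c\,\omega_Z$, by (N2) and Lemma~\ref{degenerate}. The induction hypothesis applies to a log smooth model of $R'$, so $\gamma'$ is good. By Lemma~\ref{pullback}, $\alpha_{U'}$ is good, and hence so is $\alpha_U$.

\emph{Step 4: the case where $K_{X'}+\eta$ is pseudo-effective.} On a very general fiber $G$ of $g$,
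\[
0=\alpha'|_G=K_{X'}|_G+(B_W-B_W^0)|_G+\beta|_G
\]
is a sum of pseudo-effective classes. Hence $\beta|_G=0$. Since $N(\beta)=0$, Lemmas~\ref{descent} and \ref{degenerate} show that $\beta=g^*\beta_S$ for a nef class $\beta_S$. Put $\Delta=B_W-D$, so that $K_W+\Delta=g^*(\gamma-\beta_S)$.

For a prime divisor $\Gamma\subset S$, let $d_\Gamma\ge0$ be the least number such that $\Delta+d_\Gamma g^*\Gamma$ has a nonnegative coefficient along some prime divisor dominating $\Gamma$. Put $\Theta=\sum d_\Gamma\Gamma$, which is a finite sum. Since $B'\ge0$ and $D\ge0$, Lemma~\ref{descent}(1) shows that
\begin{equation}\label{theta}
\text{the image of } D-g^*\Theta \text{ on } X' \text{ is effective.}
\end{equation}

For a divisor $M$, let $\log|f_M|^2$ denote a local potential of the current $[M]$. Choose a smooth form $\xi\in\gamma-\beta_S$. By the $\partial\bar\partial$-lemma, $K_W+\Delta$ has a smooth metric with curvature $g^*\xi$. It defines a measure $\mu$ on $W$, locally equal to $e^u|f_\Delta|^{-2}dV$ with $dd^cu=g^*\xi$. Since $\Delta\le B_W$, the density of $\mu$ is in $L^p$ for some $p>1$. On a coordinate ball of $S$, write $\xi=dd^c\phi$, and define $\psi$ by
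\[
g_*(e^{-\phi}\mu)=e^{-\psi}dV .
\]

Let $S^0$ be a small Zariski open set over which $g$ is log smooth and $\Delta$ has no vertical components. We claim that $\psi$ is psh on $S^0$. Write $\Delta=\Delta^+-\Delta^-$, let $\mathcal L=\lceil\Delta^-\rceil-K_W$, and let $s$ be the canonical section of $K_W+\mathcal L$. The formula $|s|^2=e^{-\phi}\mu$ defines a metric on $\mathcal L$ with curvature $[\Delta+\lceil\Delta^-\rceil]\ge0$. On a fiber $G$ over $S^0$, the divisor $\Delta^-|_G$ is exceptional over the corresponding fiber of $X'$. So $s$ spans $H^0(G,K_G+\mathcal L)$. The weight of the Bergman kernel is therefore $\log|f_{\lceil\Delta^-\rceil}|^2+\psi\circ g$, and the claim follows from Theorem~\ref{analytic}(4).

Next, every prime divisor $\Gamma\subset S$ is dominated by a divisor along which $\Delta+g^*\Theta$ has a nonnegative coefficient. Near a general point of that divisor, the density of $|f_\Theta|^{-2}\mu$ is bounded below, and $g$ has the form $(z_1^k,z_2,\dots,z_{n-e})$. Hence $\psi+\log|f_\Theta|^2$ is bounded above near the general point of $\Gamma$. It thus extends as a psh function in codimension one, and then everywhere. These functions are the local potentials of a closed positive current
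\[
\Phi\in\gamma-\beta_S-K_S+\Theta .
\]

Let $\Phi_0\in\gamma$ be a K\"ahler current with local potentials $\varphi_0$. By Skoda's theorem and H\"older's inequality, $e^{-\epsilon\varphi_0\circ g}$ is locally $\mu$-integrable for small $\epsilon>0$. So the potentials $\varphi$ of the K\"ahler current $\Phi+\epsilon\Phi_0$ satisfy $|f_\Theta|^2e^{-\varphi}\in L^1_{\rm loc}$. This remains true for the less singular current given by Theorem~\ref{analytic}(1). On a log resolution $\pi:S'\to S$ we obtain
\[
(1+\epsilon)\gamma=K_{S'}+B^+-B^-+\beta'.
\]
Here $\beta'$ is nef and big, $B^\pm\ge0$, the pair $(S',B^+)$ is log smooth and klt, and $\pi_*B^-\le\Theta$. By Theorem~\ref{mmp}(3), the class $(1+\epsilon)\gamma+B^-$ is good. On a higher model, write it as $P+N$ with $P$ semiample and $N$ its negative part.

On a resolution of $W$ mapping to this model, consider the divisor
\[
M=N-B^-+(1+\epsilon)D,
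\]
whose class is $(1+\epsilon)\alpha'-P$. Then $-M$ is nef over $X'$, and the image of $M$ on $X'$ is effective by \eqref{theta} and Lemma~\ref{descent}(1). By the negativity lemma, $M\ge0$. Since $D$ is degenerate, the image of $N-B^-$ on $S$ is effective. As $B^--N$ is nef over $S$, the negativity lemma gives $B^-\le N$. Hence $\gamma$ is good. By Lemmas~\ref{pullback} and \ref{degenerate}, $\alpha'=g^*\gamma+D$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}]
We may assume that the pair is log smooth. Put $n=\dim X$, $d=\dim Y$, and $\eta=\omega_Y/2$, which is long. By Proposition~\ref{fiberwise} and Remark~\ref{long}, it suffices to prove that $\alpha+2\eta$ is good.

Run an $(\alpha+\eta)$-MMP with scaling of $\omega$. By Proposition~\ref{fiberwise}, $\alpha+\eta$ is pseudo-effective, and for some $i$ the class $\alpha_i|_{X_{i,y}}$ is semiample for $y$ in a non-negligible set $\Sigma$ of very general points. Let $W$ be a log smooth model dominating $X_i$. Then $\alpha_W=\alpha_i+E$ with $E\ge0$ exceptional over $X_i$. For $y\in\Sigma$, let
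\[
g_y:W_y\to X_{i,y}\to Z_y
\]
be the fibration with $\alpha_i|_{W_y}=g_y^*\kappa_y$ and $\kappa_y$ K\"ahler. We call the general fibers of the maps $g_y$ \emph{leaves}. On a leaf $G$ we have $\alpha_W|_G=E|_G$, and this divisor is exceptional over the image of $G$ in $X_i$. So $(\alpha_W+2\eta)|_G$ has zero positive part. The normal bundle $\mathcal N$ of $G$ in $W$ is an extension of trivial bundles. Hence the evaluation $H^0(\mathcal N)\to\mathcal N_x$ is injective for every $x\in G$.

The union of the leaves is non-negligible. The Douady space of $W$ has countably many irreducible components, each compact and bimeromorphic to a K\"ahler manifold \cite{FujD}. Choose a component $\mathcal D$ such that the leaves belonging to $\mathcal D$ cover a non-negligible set, and let $e$ be their dimension. The universal family $u:\mathcal U\to W$ is surjective. So for a leaf $G$ in $\mathcal D$,
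\[
n-e\le\dim\mathcal D\le h^0(\mathcal N)\le n-e .
\]
Thus $u$ is generically finite, the Douady space is smooth at $[G]$, and $u$ is a local isomorphism along $G$.

We claim that $u$ has degree one. Choose a point $x$ on such a leaf $G\subset W_y$, general enough that exactly $\deg u$ members of $\mathcal D$ pass through $x$, all of them smooth and connected. The classes $\eta$ and $\alpha_i$ vanish on $G$, and hence on each of these members $G'$. So $G'$ lies in $W_y$ and is contracted by $g_y$. Thus $G'=G$, as claimed.

It follows that $u$ is an isomorphism over a neighborhood of $G$, and hence along the general member of $\mathcal D$. Let $Z$ be a K\"ahler manifold bimeromorphic to $\mathcal D$. Resolving $W\dashrightarrow Z$ without changing its general fibers, we get a fibration from a log smooth model to $Z$. It has relative dimension $e$, and a non-negligible set of its fibers are leaves.

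It remains to check condition (b) of Proposition~\ref{criterion}, and it suffices to do so on $X$. Fix $y\in\Sigma$ whose leaves have dimension $e$. For $0<t\le1$, choose $j$ with $\lambda_{j+1}\le t\le\lambda_j$. Then $\alpha_j+\eta+t\omega_j$ is nef, and
\begin{align*}
\vol(\alpha+2\eta+t\omega)&\ge(\alpha_j+\eta+t\omega_j)^{n-d}\cdot\eta^d
=\Bigl(\int_Y\eta^d\Bigr)\vol\bigl((\alpha+t\omega)|_{X_y}\bigr)\\
&\ge\Bigl(\int_Y\eta^d\Bigr)\int_{W_y}(g_y^*\kappa_y+t\omega)^{n-d}\ge ct^e
\end{align*}
with $c>0$ independent of $t$. By Proposition~\ref{criterion}, $\alpha+2\eta$ is good.
\end{proof}

Parts (2) and (3) of Theorem~\ref{main} need three more results. The first extends to our setting the torus actions familiar from Kawamata's structure theorem \cite{Kaw}.

\begin{proposition}\label{torus}
Let $(X,B)$ be a klt pair with rational boundary and Albanese torus $A$. Suppose that $K_X+B\sim_\Q h^*H$ for a fibration $h:X\to V$ and an ample $H$. Let $T=\Aut^0(X,B)$. Then $X\to A/T$ contracts the general fibers of $h$. In particular, $K_X+B\succeq\omega_{A/T}$ for some K\"ahler class $\omega_{A/T}$ on $A/T$.
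\end{proposition}

\begin{proof}
Let $W\to X$ be the functorial log resolution, with a K\"ahler form $\omega$. We work over a small Zariski open set $V^0\subset V$. By Lemma~\ref{aut}, $T_z=\Aut^0(X_z,B_z)$ is isogenous to $\Alb(W_z)$ for $z\in V^0$. By generic base change, the Lie algebras of the $T_z$ form a holomorphic vector bundle, whose sections are the vertical vector fields preserving $B$. These fields lift to $W$. Evaluation on $1$-forms identifies the bundle with $(h_*\Omega^1_{W/V})^*$, whose fibers are $H_1(W_z,\R)$. Flat sections are holomorphic, since periods are holomorphic.

The map $H_1(W_z,\R)\to\fa$ is flat and complex linear. Let $\mathfrak k$ be its image. It suffices to prove that $\mathfrak k\subset\ft$. The orthogonal complement of the kernel, for the flat polarization given by $\omega$, is a flat complex subbundle mapping isomorphically to $\mathfrak k$. So every element of $\mathfrak k$ lifts to a holomorphic vertical field $v$ over $V^0$ such that $v$ and $iv$ are flat.

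Let $(s_k)$ be a basis of a free multiple $m(K_X+B)$, and consider the finite measure $\mu=(\sum|s_k|^2)^{1/m}$. Its conditional probability measure $\mu_z$ on $W_z$ is the canonical measure of $(X_z,B_z)$, which is $T_z$-invariant. Put $c(z)=\int|v|^2_\omega\,d\mu_z$. Averaging over orbits, we see that $c(z)$ is the value on $(v,iv)$ of the image of $[\omega]$ under the pullback by an orbit map,
\[
H^2(W_z,\R)\to H^2(T_z,\R)=\textstyle\bigwedge^2H^1(W_z,\R).
\]
This map is defined over $\Q$, so in a local flat trivialization there are only countably many possibilities for it. The function $c$ is continuous, and hence constant. Therefore $\int|v|_\omega^2\,d\mu<\infty$.

Near the general point of any divisor of $X$, the map $W\to X$ is an isomorphism and the density of $\mu$ is bounded below. So $v$ is $L^2$ there, and it extends to a holomorphic vector field on the normal variety $X$. Its flow preserves $\mu$, and hence the polar divisor $B$. Thus $v\in\ft$.

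The last assertion follows because $H$ is big on a resolution of $V\dashrightarrow A/T$.
\end{proof}

\begin{lemma}\label{nef}
Let $(X,B+\bb)$ be a gklt pair with nef adjoint class $\alpha$, let $a:X\to A$ be a morphism to a torus, and let $\theta$ be a class on $A$ with $\alpha\succeq a^*\theta$. Then $\alpha-\delta a^*\theta$ is nef for some $\delta>0$.
\end{lemma}

\begin{proof}
Fix a K\"ahler class $\omega$ on $X$ and a log resolution with $K_W+B_W+\beta=\alpha$. For $0<t\le1$, choose a K\"ahler current on $W$ with analytic singularities in the class $\alpha-a^*\theta+t\omega$. Let $\varphi_t$ be its local potentials. The classes are bounded, so the Lelong numbers are uniformly bounded. By Skoda's theorem and H\"older's inequality, there is an $s>0$, independent of $t$, such that $e^{-s\varphi_t}|f_{B_W}|^{-2}$ is locally integrable.

Resolving the current, we see that $\alpha+s(\alpha-a^*\theta+t\omega)$ is a gklt adjoint class on $X$. It is nonnegative on rational curves, since $a$ contracts them. So it is nef by Theorem~\ref{mmp}(1). Let $t\to0$ and take $\delta=s/(1+s)$.
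\end{proof}

\begin{lemma}\label{invariance}
Let a compact torus $T_0$ act on a manifold $W$, with finite kernel in $A=\Alb(W)$. Let $W\dashrightarrow Z$ be a meromorphic fibration over $A$. Let $\gamma$ be a nef class on $Z$ such that $\gamma+\omega_A$ is K\"ahler for some class $\omega_A$ on $A$, and let $\gamma_W$ be its trace on $W$. Suppose that $b_{\gamma_W}$ vanishes on a subspace $L\subset\ft_0$ which lies in the Lie algebra of no proper subtorus. Then the action lifts to the normalized graph $\widehat W$ of $W\dashrightarrow Z$, and it descends to $Z$.
\end{lemma}

\begin{proof}
Put $n=\dim W$. Let $D$ be an exceptional prime divisor of $\widehat W\to W$, and let $\Lambda\subset W$ be its image, of dimension $k$. We first show that $\Lambda$ is $T_0$-invariant.

Work on a resolution of $\widehat W$ that is projective over $W$. There $\gamma_W=\gamma+E$, where $E$ is exceptional and effective by the negativity lemma. The class $\gamma$ is K\"ahler on the fibers of $\widehat W\to W$. So $D$ is covered by curves on which $E$ is negative, and $D$ is a component of $E$.

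Fix $0\ne v\in L$ and an invariant K\"ahler form $\omega$ on $W$. The form
\[
\omega_v=\omega-a^*\bigl(|b_\omega(\cdot,v)|^2/b_\omega(v,v)\bigr)
\]
is closed and semipositive, and its kernel at every point is $\C v$. By Lemma~\ref{pairing}(1), $v$ is also in the kernel of an invariant smooth form in $\gamma_W$. Hence $C\omega_v\succeq\gamma_W=\gamma+E$ for $C\gg0$. So both $\gamma$ and $D$ are dominated by multiples of $\omega_v$. Since $\gamma$ and $\omega_v$ are nef, we obtain
\[
0\le D\cdot\gamma^{n-1-k}\cdot\omega_v^k\le C'\omega_v^n=0 .
\]
This intersection number is a positive multiple of $\int_\Lambda\omega_v^k$. Thus $v$ is tangent to $\Lambda$. The Lie algebra of the stabilizer of $\Lambda$ therefore contains $L$, and the stabilizer is all of $T_0$.

Now blow up $\Lambda$ and take an equivariant resolution $W_1$. The trace of $\gamma$ on $W_1$ differs from the pullback of $\gamma_W$ by invariant divisors, so $W_1$ satisfies the same hypotheses. Its normalized graph dominates $\widehat W$, so $D$ appears on it. The discrepancy of $D$ over $W_1$ is a nonnegative integer, strictly smaller than its discrepancy over $W$. Repeating the argument, we reach an equivariant model on which $D$ is a divisor.

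So the vector fields in $\ft_0$ are holomorphic at the general point of every divisor of $\widehat W$. By normality they lift to $\widehat W$, and so does the action. It descends to $Z$ by Blanchard's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X\to Y\to A$ be the Stein factorization. Then $Y$ contains no rational curves, and every K\"ahler class $\omega_A$ pulls back to a K\"ahler class on $Y$. By Theorem~\ref{relative}, $\alpha+\omega_A$ is good for every $\omega_A$.

If $X$ is not strongly $\Q$-factorial, pass to a log smooth model. The rays contracted by an $\alpha$-MMP with scaling are spanned by rational curves, so they are $\omega_A$-trivial. Hence its steps also form an $(\alpha+\omega_A)$-MMP with scaling. By Proposition~\ref{fiberwise}, it is finite and does not end with a Mori fiber space. It therefore ends with a minimal model $X'$. Each class $\alpha'+\omega_A$ is nef and good, and hence semiample. This proves the first assertions and (1).

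Assume now that $K_X+B$ is $\Q$-Cartier and pseudo-effective. Fix $\omega_A$, and let $X'\to Z$ be the fibration defined by $\alpha'+\omega_A$. Since $\alpha'$ is nef, $a$ factors through $Z$. So $\alpha'$ is the pullback of a nef class $\gamma$ on $Z$, and $\gamma+\omega_A$ is K\"ahler.

\emph{Step 1: the torus $T_0$.} The pair $(X,B)$ is klt. Let $(\Xm,\Bm)$ be a good minimal model of it, given by Theorem~\ref{ordinary}, and put $H=K_{\Xm}+\Bm$. By Lemma~\ref{aut}, $T=\Aut^0(\Xm,\Bm)$ is a torus with finite kernel in $A$. Let $W\to\Xm$ be an equivariant resolution, and let $\beta_W$ be the trace of $\bb$ on $W$. Let $L\subset\ft$ be the null space of $\beta_T=b_{\beta_W}|_\ft$. Let $T_0\subset T$ be the smallest subtorus whose Lie algebra contains $L$.

Replace $X$ by a log smooth model dominating $W$ and $X'$. Then
\[
\alpha=H+E_0+\beta=\gamma+N(\alpha),
\]
where the support of $E_0\ge0$ is the whole exceptional divisor of $X\to\Xm$. By (N1), $N(\alpha)\le E_0$. So $\gamma_W$ differs from $H+\beta_W$ by a divisor that is exceptional over $\Xm$, and hence $T$-invariant. The compact torus $T$ acts trivially on the sections of multiples of $H$, so $H$ vanishes on orbits. Hence
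\begin{equation}\label{forms}
b_{\gamma_W}|_\ft=\beta_T .
\end{equation}
By Lemma~\ref{invariance}, $T_0$ acts on $\widehat W$ and on $Z$.

\emph{Step 2: positivity over $A/T_0$.} The class $\beta_W-\beta$ on $X$ is that of a divisor exceptional over $\Xm$. So $C\alpha\succeq\beta_W+H$ for $C\gg0$. By Lemma~\ref{pairing}(2) and Proposition~\ref{torus},
\[
C\alpha\succeq\theta_1+\omega_{A/T},
\]
where $\theta_1$ is nef on $A$ and $\theta_1|_\ft$ has null space $L$. The right side is a semipositive form on $\fa$ with null space $L\subset\ft_0$. So it dominates a K\"ahler class from $A/T_0$. By (N2) and Lemma~\ref{nef} on $X'$, there is a K\"ahler class $\omega_0$ on $A/T_0$ such that $\gamma-\omega_0$ is nef. The class
\[
\gamma_t=\gamma-\omega_0+t\omega_A
\]
on $Z$ is K\"ahler for large $t$ and nef for $t=0$. So it is K\"ahler for all $t>0$.

\emph{Step 3: the quotient $Q=Z/T_0$.} For a class $\kappa$ on $Z$, define $b_\kappa:\fa\times\ft_0\to\C$ on an equivariant resolution of $\widehat W$, whose Albanese torus is $A$. Suppose that $\kappa$ is K\"ahler, and represent it by an invariant K\"ahler form. Then $b_\kappa$ is positive definite on $\ft_0$. So $\mathfrak n=\{w:b_\kappa(w,\ft_0)=0\}$ is a complement of $\ft_0$ in $\fa$. Let $\theta_\kappa$ be the semipositive form with null space $\mathfrak n$ that equals $b_\kappa$ on $\fa\times\ft_0$. We claim that $\kappa-\theta_\kappa$ is the pullback of a K\"ahler class on $Q$.

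Let $U\subset A$ be a translate of a small ball in $\mathfrak n$, and let $Z_U$ be its preimage in $Z$. The action map $T_0\times Z_U\to Z$ is an \'etale Galois cover of an invariant open set, with finite group $I=\ker(T_0\to A)$. Thus $Q$ is a normal compact complex space with charts $Z_U/I$. The form $\kappa-\theta_\kappa$ is invariant and has $\ft_0$ in its kernel, and $\theta_\kappa$ vanishes on $Z_U$. So on $T_0\times Z_U$ it is the pullback of the $I$-invariant K\"ahler form $\kappa|_{Z_U}$. Local potentials invariant under the stabilizers descend to continuous strictly psh functions on $Q$ with pluriharmonic differences. By \cite{Var}, they define a K\"ahler class. This proves the claim.

\emph{Step 4: conclusion.} Put $\theta(t)=\theta_{\gamma_t}$. These semipositive forms satisfy $\theta(t)\preceq\gamma_t$, so they are bounded as $t\to0$. Let $\theta$ be their limit along a sequence $t\to0$. It is a nef class on $A$. On $\fa\times\ft_0$ we have $\theta(t)=b_\gamma+t\omega_A$ and $\theta=b_\gamma$. So $\theta(t)-t\omega_A-\theta$ comes from $A/T_0$, and it tends to zero. In the identity
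\[
\gamma-\theta=\bigl(\gamma_t-\theta(t)\bigr)+\bigl(\omega_0+\theta(t)-t\omega_A-\theta\bigr),
\]
the first term comes from a K\"ahler class on $Q$. For small $t$ in the sequence, the second comes from a K\"ahler class on $A/T_0$. Hence $\gamma-\theta$ is the pullback of a K\"ahler class on $Q$, which proves (2).

By \eqref{forms}, the restrictions of $\theta$, $b_\gamma$ and $\beta_T$ to $\ft_0$ coincide. If $\beta_T$ is semiample, then $L=\ft_0$. So $\theta$ comes from a nef class on $A/T_0$, and $\gamma$ itself is the pullback of a K\"ahler class on $Q$. Conversely, suppose that $\alpha'$ is semiample. Then so is $\gamma$, and so is its pullback $\beta_T|_{\ft_0}$ under an orbit map $T_0\to Z$. Its null space $L$ is therefore the Lie algebra of a subtorus.

If $\bb$ is a nonnegative combination of nef rational classes, then $L$ is an intersection of null spaces of rational semipositive forms. So it is the Lie algebra of a subtorus. Finally, if $T\neq0$, then $W$ has a nowhere vanishing holomorphic vector field. By Bott's theorem its Chern numbers vanish, and $\chi(X,\mathcal O_X)=\chi(W,\mathcal O_W)=0$. This proves (3).
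\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By (N4), $\alpha|_F$ is pseudo-effective. If $\dim F\le1$, it is semiample. In the other two cases, $(F,B_F+\bb_F)$ has a good minimal model by \cite[Theorem 1.1]{HX} and by Theorem~\ref{ordinary}, respectively.
\end{proof}

\begin{remark}\label{sharp}
If $X'$ is a minimal model satisfying Theorem~\ref{main}(1), then restriction to a general fiber shows that $\alpha|_F$ is good. So the hypothesis on $F$ is necessary.

Take $X=A$, $B=0$, and a semipositive form $\beta$ whose null space is not the Lie algebra of a subtorus. Then $F$ is a point and $\alpha=\beta$ is nef but not semiample. So $\theta$ is needed in (2), and the literal analog of Theorem~\ref{huang} for generalized pairs is false.

Finally, let $X=\mathbb P(\mathcal E)$, where $\mathcal E$ is the nonsplit extension of $\mathcal O$ by $\mathcal O$ on an elliptic curve. Let $\xi$ be the tautological class, $B=0$ and $\beta=3\xi$. Then $\alpha=\xi$ is nef, and it is ample on $F=\mathbb P^1$. By \cite[Example 1.7]{DPS}, it contains no smooth semipositive form. So (2) fails if $K_X+B$ is not assumed to be pseudo-effective.
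\end{remark}

\end{document}
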